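\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pa}{Pa}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}

\keywords{causal inference; Bayesian network; greedy search; faithfulness; moral graph; DAG associahedron; Meek's conjecture.}

\begin{document}

\title[Consistency of Greedy Permutation Search]{A Short Proof of Consistency for Greedy Permutation-Based Causal Inference}
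\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A directed acyclic graphical model can be learned by a greedy search over orderings of its variables, each scored by the number of arrows in its minimal independence map.
Solus, Wang and Uhler showed that two such searches, the edge and triangle sparsest permutation algorithms, are consistent under faithfulness.
Earlier proofs of this theorem rest on Meek's conjecture, whose own proofs are long case analyses of $d$-connecting paths.
Here, we give a direct proof of about a page.
Take the sink of the true graph that comes last in the current ordering, and move it to the end one position at a time.
The moral graph shows that each step either changes nothing or reverses a covered arrow, and induction finishes the argument.
Meek's conjecture, with Chickering's bound on the number of operations, follows as a corollary.
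\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A Bayesian network describes the conditional independence relations among random variables $X_1,\ldots,X_p$ by a directed acyclic graph, or DAG, $\G^*$ on $[p]:=\{1,\ldots,p\}$ \cite{Pearl88,SGS00}.
These relations determine at most the Markov equivalence class $\M(\G^*)$, and the task of structure learning is to find this class.
One approach is to search over orderings of the variables \cite{TK05,RU18}.
Each permutation $\pi$ gives a DAG $\G_\pi$, its minimal independence map, and one looks for a permutation whose DAG has few arrows.
The main theorem of Solus, Wang and Uhler \cite[Theorem~9]{SWU21} says that this can be done greedily: under faithfulness, their edge and triangle sparsest permutation algorithms reach $\M(\G^*)$ from every starting permutation.

The proofs of this theorem that we know all pass through Meek's conjecture \cite{Meek97}, which states that a DAG can be turned into any of its independence maps by adding arrows and reversing covered arrows.
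After a special case was settled in \cite{KBS01}, the conjecture was proved by Chickering \cite{C02}.
The argument in \cite{SWU21} adapts Chickering's construction to minimal independence maps through a series of lemmas.
Lam, Andrews and Ramsey \cite{LAR22} give a quicker deduction, again from Chickering's theorem, which remains the tool used in recent work on ordering-based search \cite{CT26}.
A second proof of the conjecture is due to Pe\~na \cite{Pena11}, who corrected a reordering method of Matzkevich and Abramson \cite{MA93}.
Both proofs of the conjecture start at the sparse DAG and add arrows.
Their difficulty lies in showing, by a case analysis of $d$-connecting paths, that no added arrow destroys a $d$-separation of the target.

Here, we prove the consistency theorem without Meek's conjecture.
We start at $\G_\pi$ and travel toward $\G^*$ through minimal independence maps, so no arrow is ever added and that case analysis does not arise.
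At each step we move the last sink of $\G^*$ in $\pi$ one place to the right.
For this choice, all the relations that decide whether the step reverses a covered arrow can be read from one undirected graph, the moral graph of $\G^*$, where the check takes a few lines.

The closest earlier work is \cite{Pena11}.
It also uses adjacent transpositions, and the rule of choosing the rightmost sink appears there, in the procedure Construct~$\beta$, to build the linear extension from which arrows are then added.
Our contribution is Lemma~\ref{lem:sink}, which shows that the same rule yields covered arrows in $\G_\pi$ directly, and the short proof that results.

\section{Background}
\label{sec:background}

We write $\Pa_\G(v)$ for the set of parents of $v$ in a DAG $\G$, and $|\G|$ for the number of arrows.
A \emph{sink} is a node without children.
A \emph{linear extension} of $\G$ is an ordering of the nodes in which every arrow points forward, and a \emph{subDAG} is obtained by deleting arrows.
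An arrow $x\to y$ is \emph{covered} if $\Pa_\G(y)=\Pa_\G(x)\cup\{x\}$.
The \emph{moral graph} of $\G$ is the undirected graph in which two nodes are adjacent when they are joined by an arrow or have a common child.
Two DAGs are \emph{Markov equivalent} if they have the same $d$-separations.
Juxtaposition denotes union, so $Sx=S\cup\{x\}$.

\begin{assump}[Faithfulness]
\label{ass:faithful}
The set $\CC$ of relations $X_i\ind X_j\mid X_S$ satisfied by the distribution consists of exactly those for which $S$ $d$-separates $i$ from $j$ in $\G^*$.
\end{assump}

Accordingly, from now on $i\ind j\mid S$ denotes $d$-separation in $\G^*$.
We use three standard facts, valid for every DAG.

\begin{enumerate}
\item[(F1)] \emph{Moralization} \cite[Proposition~3.25]{Lauritzen96}.
Let $A$ consist of the nodes of $Sij$ and their ancestors.
Then $i\ind j\mid S$ if and only if every path from $i$ to $j$ in the moral graph of the DAG induced on $A$ meets $S$.
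\item[(F2)] \emph{Graphoid properties} \cite{Pearl88}, \cite[Lemma~3.1]{SB98}.
The relation $i\ind j\mid S$ is symmetric in $i$ and $j$, and
\begin{align}
i\ind j\mid S \ \text{ and }\ i\ind k\mid Sj
&\quad\Longrightarrow\quad
i\ind k\mid S \ \text{ and }\ i\ind j\mid Sk, \label{eq:sg}\\
i\ind j\mid Sk \ \text{ and }\ i\ind k\mid Sj
&\quad\Longrightarrow\quad
i\ind j\mid S \ \text{ and }\ i\ind k\mid S. \label{eq:int}
\end{align}
\item[(F3)] \emph{Covered arrows} \cite[Lemma~1]{C95}.
Reversing one covered arrow produces a Markov equivalent DAG.
\end{enumerate}

We write permutations as words, and use the same letter for a subword and its set of entries.
The \emph{minimal independence map} $\G_\pi$ of a permutation $\pi$ is defined by giving the parents of each node: if $\pi=SvT$, then
\begin{equation}
\label{eq:imap}
\Pa_{\G_\pi}(v):=\bigl\{k\in S \;:\; k\ind v\mid S\setminus\{k\}\ \text{ fails}\bigr\}.
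\end{equation}

\section{Greedy sparsest permutation algorithms}
\label{sec:algorithms}

The two algorithms of \cite{SWU21} differ in how they move between minimal independence maps.
An \emph{edge move} leads from $\G_\pi$ to $\G_\tau\neq\G_\pi$, where $\tau$ arises from $\pi$ by transposing two consecutive entries.
These moves are the edges of the DAG associahedron $\mathcal{A}_p(\CC)$ of \cite{MUWY18}, the polytope obtained from the permutohedron by identifying permutations with the same minimal independence map.
A \emph{triangle move} reverses a covered arrow of $\G_\pi$, takes a linear extension $\sigma$ of the resulting DAG, and leads to $\G_\sigma$.
A sequence of moves is \emph{weakly decreasing} if none of them increases the number of arrows.

\begin{algo}[Edge sparsest permutation algorithm]
\label{alg:edge}
Given $\CC$ and a permutation $\pi$, put $\G:=\G_\pi$.
While some weakly decreasing sequence of edge moves leads from $\G$ to a DAG with fewer arrows, find one by depth-first search and replace $\G$ by that DAG.
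Return $\G$.
\end{algo}

\begin{algo}[Triangle sparsest permutation algorithm]
\label{alg:triangle}
Proceed as in Algorithm~\ref{alg:edge}, with triangle moves in place of edge moves.
\end{algo}

As in \cite{SWU21}, \emph{pointwise consistency} means that, given the exact set $\CC$, every run from every starting permutation returns a member of $\M(\G^*)$.
For fixed $p$ there are finitely many relations to test, so consistent tests supply $\CC$ with probability tending to one.

\section{Consistency Guarantees}
\label{sec:consistency}

\subsection{Consistency of both algorithms under faithfulness}
\label{subsec:main}

Call the transposition from $\pi=SxyT$ to $\tau=SyxT$ \emph{admissible} if, in $\G_\pi$, the nodes $x$ and $y$ are nonadjacent or joined by a covered arrow.
The first lemma describes the effect of such a step.
It is routine and known; compare \cite[Theorem~7.1]{MUWY18} and \cite[Lemma~20]{SWU21}.
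We derive it from (F2) in Appendix~\ref{app:swap}.

\begin{lemma}
\label{lem:swap}
Let $\pi=SxyT$ and $\tau=SyxT$.
\begin{enumerate}
\item[(a)] If $x$ and $y$ are nonadjacent in $\G_\pi$, then $\G_\tau=\G_\pi$.
\item[(b)] If $x\to y$ is covered in $\G_\pi$, then $\G_\tau$ contains $y\to x$ and is a subDAG of the DAG $\HH$ obtained from $\G_\pi$ by reversing $x\to y$.
Moreover, $\G_\sigma=\G_\tau$ for every linear extension $\sigma$ of $\HH$.
\end{enumerate}
\end{lemma}

The next lemma supplies admissible transpositions and is the main step.
Its proof uses an observation familiar from vertex elimination \cite{RTL76}: a path can bypass a node whose neighbors are pairwise adjacent.

\begin{lemma}
\label{lem:sink}
Let $\pi=SxyT$, and suppose that among the sinks of $\G^*$ the one appearing last in $\pi$ is $x$.
Then transposing $x$ and $y$ is admissible.
\end{lemma}

\begin{proof}
Suppose that $x\to y$ is an arrow of $\G_\pi$.
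We must show that each $k\in S$ is a parent of both $x$ and $y$ in $\G_\pi$, or of neither.
Put $R:=S\setminus\{k\}$.
Let $M$ be the moral graph of $\G^*$, and write $u\sim_C v$ if some path from $u$ to $v$ in $M$ avoids $C$.

Every node of $\G^*$ is a sink or an ancestor of a sink, and all sinks lie in $Sx$.
Each of the relations
\[
x\ind y\mid S,\qquad k\ind x\mid R,\qquad k\ind y\mid Rx
\]
involves every node of $Sx$.
So by (F1), all three are decided by separation in the same graph $M$.

The first relation fails because $x\to y$ is an arrow of $\G_\pi$.
Thus $x\sim_S y$, and hence $x\sim_R y$.
Since $x$ is a sink of $\G^*$, its neighbors in $M$ are its parents, and these are pairwise adjacent in $M$.
Thus $x$ can be cut out of any path from $k$ to $y$.
These two observations give the second and third equivalences in
\[
k\in\Pa_{\G_\pi}(x)
\iff k\sim_R x
\iff k\sim_R y
\iff k\sim_{Rx} y
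\iff k\in\Pa_{\G_\pi}(y),
\]
and the first and last are the definition \eqref{eq:imap}.
\end{proof}

Applying the lemma repeatedly sorts any permutation into a linear extension of $\G^*$; see Example~\ref{ex:run}.

\begin{proposition}
\label{prop:sort}
For every DAG $\G^*$ and every permutation $\pi$ of its nodes, some sequence of admissible transpositions leads from $\pi$ to a permutation $\pi^*$ with $\G_{\pi^*}=\G^*$, and transposes no pair of nodes twice.
\end{proposition}

\begin{proof}
We use induction on the number of nodes, the case of one node being trivial.
Let $x$ be the sink of $\G^*$ that appears last in $\pi$, and move it to the end one position at a time.
It remains the last sink throughout, so every step is admissible by Lemma~\ref{lem:sink}.
We arrive at a permutation $\rho x$.

Let $\G'$ be $\G^*$ with the sink $x$ removed.
By (F1), the DAGs $\G'$ and $\G^*$ have the same $d$-separations not involving $x$.
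Also by (F1), a node $k$ is $d$-connected to $x$ given all remaining nodes exactly when it is a neighbor of $x$ in the moral graph, that is, when $k\in\Pa_{\G^*}(x)$.
Hence, for every ordering $\sigma$ of the nodes of $\G'$, the DAG $\G_{\sigma x}$ is the minimal independence map $\G'_\sigma$ for $\G'$, with $x$ attached as a sink having parents $\Pa_{\G^*}(x)$.
Attaching a sink changes no other parent set, and so preserves admissibility.
Now take the sequence that the induction hypothesis gives for $\G'$ and $\rho$, and append $x$ to each of its permutations.
This continues our sequence to a permutation whose DAG is $\G^*$, without moving $x$ again.
\end{proof}

\begin{theorem}[{\cite[Theorem~9]{SWU21}}]
\label{thm:main}
Under Assumption~\ref{ass:faithful}, both Algorithm~\ref{alg:edge} and Algorithm~\ref{alg:triangle} return a DAG in $\M(\G^*)$ from every starting permutation.
That is, both are pointwise consistent.
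\end{theorem}

\begin{proof}
Each replacement lowers the number of arrows, so either algorithm stops, say at $\G_\pi$.
Apply Proposition~\ref{prop:sort} to $\pi$.
By Lemma~\ref{lem:swap}, each transposition either leaves the DAG unchanged, or reverses a covered arrow and then possibly deletes arrows.
A step of the second kind is both an edge move and a triangle move.
These steps therefore form a weakly decreasing sequence from $\G_\pi$ to $\G^*$ that is available to either algorithm.
Since the algorithm stopped at $\G_\pi$, none of them deletes an arrow.
So $\G^*$ arises from $\G_\pi$ by covered arrow reversals alone, and $\G_\pi\in\M(\G^*)$ by (F3).
\end{proof}

\subsection{Meek's conjecture}
\label{subsec:meek}

Write $\G\leq\HH$ if every $d$-separation of $\HH$ holds in $\G$.
Read backwards, the sequence in Proposition~\ref{prop:sort} also gives the result on which the earlier proofs of Theorem~\ref{thm:main} depend.
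The deduction is in Appendix~\ref{app:meek}.

\begin{corollary}[{\cite[Theorem~4]{C02}}]
\label{cor:meek}
Let $\G\leq\HH$.
Suppose that $r$ arrows of $\HH$ appear reversed in $\G$, and that $m$ arrows of $\HH$ join nodes that are nonadjacent in $\G$.
Then at most $r+2m$ covered arrow reversals and arrow additions transform $\G$ into $\HH$, with every intermediate graph a DAG $\G'$ satisfying $\G'\leq\HH$.
\end{corollary}

\section{Discussion}
\label{sec:discussion}

The sequence in Proposition~\ref{prop:sort} is built from the unknown DAG $\G^*$.
It certifies that the search cannot get stuck, but it does not tell the search which move to try.
It has at most $\binom{p}{2}$ steps, so the proof of Theorem~\ref{thm:main} applies unchanged to the depth-limited search of \cite[Algorithm~4]{SWU21} once the depth is at least $\binom{p}{2}$.

Solus, Wang and Uhler also prove consistency for a version scored by the Bayesian information criterion and for a high-dimensional Gaussian version \cite[Theorems~10 and~13]{SWU21}.
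Those proofs combine Theorem~\ref{thm:main} and, in the first case, Corollary~\ref{cor:meek} with arguments about scores and tests.
We have not changed those arguments, but they now need nothing from Chickering's construction.

Faithfulness entered our proof by making (F1) and (F2) available.
For Algorithm~\ref{alg:triangle} it cannot be weakened within the class of graphoids \cite[Theorem~4.8]{LAR22}.
It would be interesting to know whether Lemma~\ref{lem:sink} has an analogue for ancestral graphs, which would bear on permutation search with latent variables.

\appendix

\section{An Example}
\label{app:example}

\begin{example}
\label{ex:run}
Let $\G^*$ be $1\to2\leftarrow3\to4$, with sinks $2$ and $4$, and let $\pi=1423$.
The construction in Proposition~\ref{prop:sort} first moves $2$ and then moves $4$:
\[
\begin{array}{c|l|c}
\text{permutation} & \text{arrows of its DAG} & \text{covered arrow reversed next}\\ \hline
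1423 & 1\to2,\ \ 4\to2,\ \ 1\to3,\ \ 4\to3,\ \ 2\to3 & 2\to3\\
1432 & 1\to2,\ \ 3\to2,\ \ 4\to3 & 4\to3\\
1342 & 1\to2,\ \ 3\to2,\ \ 3\to4 &
\end{array}
\]
It matters that the last sink is chosen.
The arrow $4\to2$ is not covered in $\G_{1423}$, and moving the earlier sink $4$ first would lead to $\G_{1243}$, which has six arrows.
\end{example}

\section{Proofs of the Supporting Results}
\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:swap}}
\label{app:swap}

A node of $S$ or $T$ has the same set of predecessors in $\pi$ and $\tau$, and hence the same parents in $\G_\pi$ and $\G_\tau$.
In both DAGs, $x$ and $y$ are nonadjacent exactly when $x\ind y\mid S$.
It remains to compare the arrows from a node $k\in S$ to $x$ and $y$.
With $R:=S\setminus\{k\}$, these arrows are absent under the following conditions:
\[
\begin{array}{c|cc}
 & k\to x\text{ absent} & k\to y\text{ absent}\\ \hline
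\G_\pi & k\ind x\mid R & k\ind y\mid Rx\\
\G_\tau & k\ind x\mid Ry & k\ind y\mid R
\end{array}
\]

In case (a) we have $x\ind y\mid Rk$.
Given this, $x\ind k\mid R$ implies $x\ind k\mid Ry$ by \eqref{eq:sg}, and the converse holds by \eqref{eq:int}.
So the two conditions in the first column are equivalent.
Exchanging $x$ and $y$ gives the same for the second column.

In case (b), either $k$ is a parent of both $x$ and $y$ in $\G_\pi$, and there is nothing to check, or both conditions in the first row hold.
By \eqref{eq:sg}, the first row implies the second.
Hence $\G_\tau$ is a subDAG of $\HH$.

Finally, a linear extension $\sigma$ of $\HH$ is also one of $\G_\tau$.
If $\sigma\neq\tau$, then two consecutive entries of $\tau$ appear in the opposite order in $\sigma$, so they are nonadjacent in $\G_\tau$.
By (a), transposing them leaves the DAG unchanged, and it lowers the number of pairs on which the two orderings disagree.
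Repeating this gives $\G_\sigma=\G_\tau$.
\hfill$\square$

\subsection{Proof of Corollary~\ref{cor:meek}}
\label{app:meek}

Take $\G^*:=\G$, and let $\pi$ be a linear extension of $\HH$.
If $k$ precedes $v$ and $k\to v$ is not in $\HH$, then by (F1) the other predecessors of $v$ $d$-separate $k$ from $v$ in $\HH$, and hence in $\G$.
So $\G_\pi$ is a subDAG of $\HH$.
Delete arrows from $\HH$ to reach $\G_\pi$, and then follow Proposition~\ref{prop:sort}.
By Lemma~\ref{lem:swap}, this transforms $\HH$ into $\G$ by deletions and covered arrow reversals, with no pair of nodes reversed twice.

No adjacency is ever created, so there are exactly $m$ deletions.
A pair adjacent in $\G$ is reversed only if $\G$ and $\HH$ orient it differently, so there are at most $r+m$ reversals.
A deletion destroys no $d$-separation, and by (F3) neither does a covered arrow reversal.
Hence every DAG $\G'$ in the sequence satisfies $\G'\leq\HH$.
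A covered arrow is still covered after it is reversed, so the sequence read backwards has the required form.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{CT26}
H.~Chang and F.~Taskin.
Leveraging heterogeneity for identifiability: Bayesian order-based learning of multiple DAGs.
arXiv:2605.15639, 2026.

\bibitem{C95}
D.~M. Chickering.
A transformational characterization of equivalent Bayesian network structures.
In \emph{Proc.\ 11th Conference on Uncertainty in Artificial Intelligence}, 1995.

\bibitem{C02}
D.~M. Chickering.
Optimal structure identification with greedy search.
\emph{J.\ Mach.\ Learn.\ Res.}, 3:507--554, 2002.

\bibitem{KBS01}
T.~Ko\v{c}ka, R.~R. Bouckaert and M.~Studen\'y.
On characterizing inclusion of Bayesian networks.
In \emph{Proc.\ 17th Conference on Uncertainty in Artificial Intelligence}, 2001.

\bibitem{LAR22}
W.-Y. Lam, B.~Andrews and J.~Ramsey.
Greedy relaxations of the sparsest permutation algorithm.
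In \emph{Proc.\ 38th Conference on Uncertainty in Artificial Intelligence}, 2022. arXiv:2206.05421.

\bibitem{Lauritzen96}
S.~L. Lauritzen.
\emph{Graphical Models}.
Oxford University Press, 1996.

\bibitem{MA93}
I.~Matzkevich and B.~Abramson.
Deriving a minimal I-map of a belief network relative to a target ordering of its nodes.
In \emph{Proc.\ 9th Conference on Uncertainty in Artificial Intelligence}, 1993.

\bibitem{Meek97}
C.~Meek.
\emph{Graphical Models: Selecting Causal and Statistical Models}.
PhD thesis, Carnegie Mellon University, 1997.

\bibitem{MUWY18}
F.~Mohammadi, C.~Uhler, C.~Wang and J.~Yu.
Generalized permutohedra from probabilistic graphical models.
\emph{SIAM J.\ Discrete Math.}, 32:64--93, 2018.

\bibitem{Pearl88}
J.~Pearl.
\emph{Probabilistic Reasoning in Intelligent Systems}.
Morgan Kaufmann, 1988.

\bibitem{Pena11}
J.~M. Pe\~na.
Finding consensus Bayesian network structures.
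\emph{J.\ Artificial Intelligence Res.}, 42:661--687, 2011.

\bibitem{RU18}
G.~Raskutti and C.~Uhler.
Learning directed acyclic graph models based on sparsest permutations.
\emph{Stat}, 7:e183, 2018.

\bibitem{RTL76}
D.~J. Rose, R.~E. Tarjan and G.~S. Lueker.
Algorithmic aspects of vertex elimination on graphs.
\emph{SIAM J.\ Comput.}, 5:266--283, 1976.

\bibitem{SWU21}
L.~Solus, Y.~Wang and C.~Uhler.
Consistency guarantees for greedy permutation-based causal inference algorithms.
\emph{Biometrika}, 108:795--814, 2021.
Numbering follows arXiv:1702.03530.

\bibitem{SGS00}
P.~Spirtes, C.~Glymour and R.~Scheines.
\emph{Causation, Prediction, and Search}.
MIT Press, second edition, 2000.

\bibitem{SB98}
M.~Studen\'y and R.~R. Bouckaert.
On chain graph models for description of conditional independence structures.
\emph{Ann.\ Statist.}, 26:1434--1495, 1998.

\bibitem{TK05}
M.~Teyssier and D.~Koller.
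Ordering-based search: a simple and effective algorithm for learning Bayesian networks.
In \emph{Proc.\ 21st Conference on Uncertainty in Artificial Intelligence}, 2005.

\end{thebibliography}

\end{document}
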